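\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zbits}{\{0,1\}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\AHS}{\mathsf{AHS}}
\newcommand{\parity}{\mathsf{parity}}
\newcommand{\from}{\leftarrow}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of approximate degree lower bounds\\ for ordered search and hidden string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Approximate degree measures how hard a Boolean function is to approximate by real polynomials, and it bounds quantum query complexity from below. Bun and Voronova showed that computing the parity of a hidden $n$-bit string to error $\frac12-\gamma$ requires degree $\Omega(n/\log^2 n-\log\frac1\gamma)$, whether the string is accessed by comparisons (ordered search) or by substring queries (hidden string).

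We give a short, self-contained proof of both bounds. It estimates a single Fourier coefficient using the polarization identity, and needs no communication protocols, derandomization, or robust polynomials. For ordered search the same calculation saves a factor of $\log n$. A separate short argument gives the optimal bound $\Omega(n)$ for that problem.
\end{abstract}

\section{Introduction}

An \emph{oracle identification} problem is given by Boolean functions $a_1,\dots,a_N$ on $\zbits^n$. An algorithm pays one query for each value $a_i(x)$ it reads, and tries to learn the hidden string $x$. We consider the decision version, in which it only has to output $\parity(x)$, for two well-studied oracles.

\paragraph{Ordered Search.}
Here $x$ is read as an integer, and a query asks whether $x\le i$. Binary search uses $n$ queries, and quantum algorithms need $\Omega(n)$ queries to recover $x$~\cite{Ambainis99,HNS02}. For exact algorithms, Carolan and Childs~\cite{CC26} recently determined the leading constant.

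\paragraph{Hidden String.}
Here a query asks whether a given word occurs in $x$ as a substring. Classically $O(n)$ queries suffice~\cite{SS95}. Cleve et al.~\cite{Cleve12} proved that quantum algorithms need $\Omega(n/\log^2 n)$ queries to recover $x$.

\medskip

These quantum lower bounds use adversary arguments, and so say nothing about approximate degree. Childs and Lee~\cite{CL08} asked what the polynomial method~\cite{BBCMW01} could prove for ordered search. Bun and Voronova~\cite{BV23} obtained nearly linear degree lower bounds for the decision versions of both problems, even with error close to $\frac12$. Theirs is the only earlier proof of these bounds that we know of. In this work we give a simpler one, which relies on no outside results.

\subsection{Techniques}

We first recall the proof in~\cite{BV23}, which develops a reduction from parity due to Buhrman and de Wolf~\cite{BW99}. The hidden string is encoded by a list of its inner products with random strings, each supported on a prescribed set of positions. Communication protocols for equality and greater-than~\cite{Nisan93}, the latter built on noisy binary search~\cite{FRPU94}, compute each oracle bit from a few of these inner products. Newman's argument~\cite{Newman91} fixes one short list that works for all inputs. Sherstov's robustness theorem~\cite{Sherstov13} absorbs the errors of the protocols. Finally, parity stays hard given the encoding, because a few of the random strings are unlikely to add up to $1^n$. The bound for hidden string also invokes a reduction from~\cite{Cleve12}.

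We keep two observations from that proof: inner products with random strings test equality, and such strings rarely add up to $1^n$. The other steps are there to deal with the error of a \emph{sampled} equality test. But the \emph{average} over all the random strings has no error. We substitute this exact average into the approximating polynomial and compute the correlation with parity directly. To bound the resulting terms we use the classical polarization identity, which turns a bounded polynomial into a bounded multilinear form. This tool was used in query complexity by Aaronson et al.~\cite{AAIKS16} and by O'Donnell and Zhao~\cite{OZ16}. We include its proof.

\subsection{Our results in detail}

Write $\OS$ and $\HS$ for the two decision problems on $n$-bit hidden strings. All logarithms are to base $2$.

\begin{theorem*}[Bun and Voronova~\cite{BV23}]
For every $0<\gamma<\frac12$, approximating either $\OS$ or $\HS$ to error $\frac12-\gamma$ requires degree
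\[
\Omega\left(\frac{n}{\log^2 n}-\log\frac1\gamma\right).
\]
\end{theorem*}

We prove this as Theorems~\ref{thm:os} and~\ref{thm:hs}, in the sharper forms shown in Table~\ref{tbl:results}. To recover the statement above, note that it is vacuous unless $\log\frac1\gamma<n/\log^2 n$. In that range, for large $n$, our bounds are $\Omega(n/\log n)$ for $\OS$ and $\Omega(n/\log^2 n)$ for $\HS$. The table also lists the anchored hidden string problem $\AHS$, the remaining problem treated in~\cite{BV23}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|l|l|}
\hline
Problem & Bun and Voronova~\cite{BV23} & This work\\ \hline
Ordered search & $\Omega\big(\frac{n}{\log^2 n}-\log\frac1\gamma\big)$ & $\frac{n-\log(1/\gamma)}{\log(17(n+1))}$\\ \hline
Anchored hidden string & $\Omega\big(\frac{n}{\log n}-\log\frac1\gamma\big)$ & $\frac{n-\log(1/\gamma)}{\log(17n^2)}$\\ \hline
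Hidden string & $\Omega\big(\frac{n}{\log^2 n}-\log\frac1\gamma\big)$ & $\frac{k-\log(1/\gamma)}{\log(17n^2)}$, where $k=\Theta\big(\frac{n}{\log n}\big)$\\ \hline
\end{tabular}
\caption{Lower bounds on the degree needed for error $\frac12-\gamma$.}
\label{tbl:results}
\end{table}

A quantum algorithm making $T$ queries accepts with a probability that is a polynomial of degree at most $2T$~\cite{BBCMW01}. So half of each bound in the table is also a quantum query lower bound.

\paragraph{A tight bound for ordered search.}
Appendix~\ref{sec:linear} removes the last logarithm for $\OS$. Its approximate degree is $\Theta(n)$, and this remains true for any advantage $\gamma\ge 2^{-0.99n}$. To our knowledge this is new. The proof of the theorem above does not use it.

\subsection{Further discussion}

Our calculation has a precedent in work of Farhi et al.~\cite{FGGS99}. They expanded the ordered search oracle in the Fourier basis of a cyclic group and summed absolute values. This showed that a translation-invariant algorithm with $T$ queries recovers $x$ with probability at most $O(n)^{2T}2^{-n}$. Their argument relies on unitarity, whose role is played here by polarization.

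For hidden string, a gap of $\log^2 n$ remains. Cleve et al.~\cite{Cleve12} conjectured that the quantum query complexity of recovering $x$ is linear, and one can ask the same about the approximate degree of $\HS$.

\section{Technical ideas}

Let $q$ be a polynomial of degree $d$ that is bounded on the Boolean cube, and let $a(x)$ be the vector of all oracle answers. We want to show that $q(a(x))$ has exponentially small correlation with parity. For ordered search this is true of every single monomial, but there may be about $2^{nd}$ monomials, so we cannot add up their contributions one at a time.

Instead we group the oracle bits by where they look. A comparison with $x$ is a signed sum of equality tests on prefixes of $x$. Although there are exponentially many comparisons, there are only $n+1$ prefix lengths. Polarization gives $q$ exactly $d$ slots, and we choose a prefix length for each slot. Each choice contributes at most $17^d2^{-n}$ to the correlation, so the total is at most $(17(n+1))^d2^{-n}$.

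The same argument applies whenever the tests involve only a few different sets of positions. A substring query is an OR of tests on intervals, rather than a sum. We therefore restrict to strings on which every informative query matches at most one interval, so that the OR equals the sum.

\section{Ordered search and a general lower bound}

\subsection{Preliminaries}

We use the same definitions as~\cite{BV23}.

\begin{definition}
Let $f:D\to\zbits$ with $D\subseteq\zbits^N$, and let $0<\eps<\frac12$. Then $\adeg_\eps(f)$ is the least degree of a real polynomial $p$ that satisfies $|p-f|\le\eps$ on $D$ and $-\eps\le p\le 1+\eps$ on all of $\zbits^N$.
\end{definition}

\begin{definition}
Identify $\zbits^n$ with $\{0,\dots,2^n-1\}$, most significant bit first, and let $\GT_i(x)=\one[x\le i]$. The partial function $\OS$ maps $(\GT_i(x))_{i\in\zbits^n}$ to $\parity(x)$.
\end{definition}

Call a real polynomial $q$ \emph{bounded} if it is multilinear and $|q|\le1$ on $\zbits^N$. By multilinearity, $|q|\le 1$ then holds on all of $[0,1]^N$.

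Suppose that $f$ maps $a(x)=(a_1(x),\dots,a_N(x))$ to $\parity(x)$, and that $p$ approximates $f$ to error $\frac12-\gamma$. We may take $p$ to be multilinear. Then $q=\frac12-p$ is bounded and satisfies
\begin{equation}\label{eq:adv}
(-1)^{\parity(x)}\,q(a(x))\ge\gamma\qquad\text{for all }x\in\zbits^n.
\end{equation}
In particular $q$ is not constant. Our task is to bound from below the degree of any such $q$.

\subsection{Polarization}

The following fact is standard; see~\cite{AAIKS16,OZ16} for versions over $\{-1,1\}^N$.

\begin{claim}\label{clm:polar}
For every bounded polynomial $q$ of degree $d\ge1$ there is a $d$-linear form $Q$ on $\reals^{N+1}$ such that $q(y)=Q((1,y),\dots,(1,y))$ identically, and
\[
|Q(v_1,\dots,v_d)|\le 17^d\qquad\text{for all }v_1,\dots,v_d\in[-1,1]^{N+1}.
\]
\end{claim}

\begin{proof}
Pad each monomial of $q$ to degree $d$ with powers of a new variable $y_0$, and let $Q$ be the symmetric $d$-linear form whose diagonal is this homogeneous polynomial. Then $|Q(w,\dots,w)|\le1$ for all $w$ in the convex set $K=\{1\}\times[0,1]^N$.

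Take $w_1,\dots,w_d\in K$ and write $w_S=\sum_{\ell\in S}w_\ell$. We have
\[
d!\,Q(w_1,\dots,w_d)=\sum_{S\subseteq[d]}(-1)^{d-|S|}\,Q(w_S,\dots,w_S),
\]
because on expanding the right side, every term that omits some $w_\ell$ cancels. Each $w_S$ is $|S|$ times a point of $K$, so each summand is at most $d^d$ in absolute value. Hence $|Q(w_1,\dots,w_d)|\le 2^dd^d/d!\le(2e)^d$.

Finally, any $(t,y)\in[-1,1]^{N+1}$ equals $(1,y^+)-(1,y^-)+t\,(1,0)$, where $y^+,y^-\in[0,1]^N$ are the positive and negative parts of $y$. Expanding each of the $d$ arguments in this way gives the bound $(6e)^d\le17^d$.
\end{proof}

\subsection{The general lower bound}

A \emph{test on} $I\subseteq[n]$ is a function of the form $\one[x|_I=s]$. The test on $\emptyset$ is the constant $1$.

\begin{definition}
An oracle $a=(a_1,\dots,a_N)$ has \emph{templates} $I_1,\dots,I_m\subseteq[n]$ if $I_1=\emptyset$ and every $a_i$ can be written as
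\[
a_i(x)=\sum_{j=1}^m c_{ij}\,\one[x|_{I_j}=s_{ij}]\qquad\text{with }|c_{ij}|\le1.
\]
The same set may be listed more than once.
\end{definition}

\begin{theorem}\label{thm:gen}
If $a$ has $m$ templates and a bounded polynomial $q$ of degree $d$ satisfies~\eqref{eq:adv}, then $\gamma\le(17m)^d\,2^{-n}$. That is,
\[
d\ge\frac{n-\log(1/\gamma)}{\log(17m)}.
\]
\end{theorem}

\begin{proof}
Add the coordinate $a_0=1$, which has the required form because $I_1=\emptyset$. Let $R_j$ be the uniform distribution on $n$-bit strings that vanish outside $I_j$, and regard $s_{ij}$ as such a string. Then
\[
\one[x|_{I_j}=s_{ij}]=\E_{r\from R_j}(-1)^{\langle r,x\rangle+\langle r,s_{ij}\rangle}.
\]
So if $v_j(r)\in[-1,1]^{N+1}$ is the vector with entries $c_{ij}(-1)^{\langle r,s_{ij}\rangle}$ for $0\le i\le N$, we have
\[
(1,a(x))=\sum_{j=1}^m\ \E_{r\from R_j}(-1)^{\langle r,x\rangle}\,v_j(r).
\]
Substitute this into each argument of the form $Q$ from Claim~\ref{clm:polar}. With independent $r_\ell\from R_{j_\ell}$,
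\[
q(a(x))=\sum_{j_1,\dots,j_d\in[m]}\ \E_{r_1,\dots,r_d}(-1)^{\langle r_1\oplus\dots\oplus r_d,\,x\rangle}\,Q\big(v_{j_1}(r_1),\dots,v_{j_d}(r_d)\big).
\]
Now multiply by $(-1)^{\parity(x)}=(-1)^{\langle 1^n,x\rangle}$ and average over uniform $x$. Only the terms with $r_1\oplus\dots\oplus r_d=1^n$ survive, so~\eqref{eq:adv} and Claim~\ref{clm:polar} give
\[
\gamma\le 17^d\sum_{j_1,\dots,j_d\in[m]}\Pr[r_1\oplus\dots\oplus r_d=1^n].
\]
The string $r_1\oplus\dots\oplus r_d$ is uniform on $I_{j_1}\cup\dots\cup I_{j_d}$ and zero elsewhere. Each of the $m^d$ probabilities is therefore $2^{-n}$ or $0$.
\end{proof}

\subsection{Lower bound for ordered search}

\begin{theorem}\label{thm:os}
For all $n\ge1$ and $0<\gamma<\frac12$,
\[
\adeg_{\frac12-\gamma}(\OS)\ge\frac{n-\log(1/\gamma)}{\log(17(n+1))}.
\]
\end{theorem}

\begin{proof}
We have $x>i$ exactly when the two strings differ and $x$ has a $1$ at the first position where they do. Thus
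\[
\GT_i(x)=1-\sum_{j\,:\,i_j=0}\one[x_1\cdots x_j=i_1\cdots i_{j-1}1].
\]
So the oracle has the $n+1$ templates $\emptyset,[1],[2],\dots,[n]$, and Theorem~\ref{thm:gen} applies.
\end{proof}

\section{Anchored and unanchored hidden string}

\subsection{Preliminaries}

\begin{definition}
For a binary word $s$ of length at most $n$, let $\chi_s(x)$ indicate that $s$ occurs in $x$ as a contiguous substring. For $i\in[n]$ and $|s|\le n-i+1$, let $\phi_{i,s}(x)$ indicate that it occurs starting at position $i$. The partial functions $\HS$ and $\AHS$ map $(\chi_s(x))_s$ and $(\phi_{i,s}(x))_{i,s}$, respectively, to $\parity(x)$.
\end{definition}

Throughout this section $n\ge2$, so that $[n]$ has at most $n^2$ intervals, counting the empty one. We set $L=\lceil4\log n\rceil$ and $k=\lfloor n/(3L)\rfloor$.

\subsection{Making occurrences unique}

The idea of anchoring substring queries at the cost of a logarithmic factor in length is due to Cleve et al.~\cite{Cleve12}. We use the following variant.

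\begin{claim}\label{clm:embed}
Suppose $k\ge1$. There is a map $u\mapsto x(u)$ from $\zbits^k$ to $\zbits^n$, which writes the bits of $u$ into $k$ fixed \emph{data positions} of a fixed string, with the following property. Each word $s$ either occurs in every $x(u)$, or occurs at most once in every $x(u)$.
\end{claim}

\begin{proof}
Choose $z\in\zbits^{kL}$ in which any two length-$L$ windows at different positions differ in at least three places. A uniformly random $z$ has this property with positive probability. Indeed, the bitwise XOR of two such windows is uniform even if they overlap, since each successive bit involves a new bit of $z$. So a given pair fails with probability $\big(1+L+\binom L2\big)2^{-L}\le L^22^{-L}\le n^{-2}$, and there are fewer than $n^2$ pairs.

Let $z(u)$ be $z$ with positions $L,2L,\dots,kL$ overwritten by $u_1,\dots,u_k$. This changes each length-$L$ window in at most one place, so the length-$L$ windows of $z(u)$ are still distinct. Define
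\[
x(u)=0^{\,n-3kL}\;z(0^k)\;z(1^k)\;z(u).
\]
The data positions are the $k$ overwritten positions of the last block.

Suppose $s$ occurs twice in some $x(u)$. We show that it occurs in the fixed part of the string, and hence in every $x(u')$. This is clear if one of the two occurrences avoids the data positions. Otherwise both end at position $L$ or later of the last block. If $|s|\ge L$, their final $L$ symbols are two equal windows of $z(u)$, which is impossible. So $|s|<L$, and each occurrence lies inside $z(u)$ and covers exactly one data position. If that position holds the bit $b$, then $s$ also occurs in $z(b^k)$.
\end{proof}

\subsection{Lower bounds for both problems}

\begin{theorem}\label{thm:hs}
For all $n\ge2$ and $0<\gamma<\frac12$,
\[
\adeg_{\frac12-\gamma}(\AHS)\ge\frac{n-\log(1/\gamma)}{\log(17n^2)}
\qquad\text{and}\qquad
\adeg_{\frac12-\gamma}(\HS)\ge\frac{k-\log(1/\gamma)}{\log(17n^2)}.
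\]
\end{theorem}

\begin{proof}
Each $\phi_{i,s}$ is a test on an interval, so the first bound is Theorem~\ref{thm:gen} with the intervals as templates.

The second bound is trivial if $k=0$. Otherwise, consider the oracle $a_s(u)=\chi_s(x(u))$ for the hidden string $u\in\zbits^k$. For each interval $W\subseteq[n]$, let $I_W\subseteq[k]$ index the data positions that lie in $W$. By Claim~\ref{clm:embed}, each $a_s$ is either the constant $1$ or satisfies
\[
a_s(u)=\sum_{W\,:\,|W|=|s|}\one[x(u)|_W=s].
\]
Each summand, as a function of $u$, is either identically zero or a test on $I_W$. So this oracle has at most $n^2$ templates.

The parities of $x(u)$ and $u$ differ by a constant. Hence if $q$ satisfies~\eqref{eq:adv} for $\HS$, then $q$ or $-q$ satisfies~\eqref{eq:adv} for the oracle $a(u)$. Now apply Theorem~\ref{thm:gen} with $k$ in place of $n$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

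\appendix

\section{A linear lower bound for ordered search}\label{sec:linear}

The factor $\log n$ lost in Theorem~\ref{thm:os} comes from summing over $(n+1)^d$ sequences of prefix lengths. For ordered search one can sum over multisets instead. We do this by the standard device of averaging over random phases.

\begin{theorem}\label{thm:linear}
If $d=\adeg_{\frac12-\gamma}(\OS)$, then $\gamma\le34^d\binom{n+d}{d}2^{-n}$. Consequently, for every fixed $\delta>0$ and all $2^{-(1-\delta)n}\le\gamma<\frac12$, we have $\adeg_{\frac12-\gamma}(\OS)=\Theta(n)$.
\end{theorem}

\begin{proof}
After complementing all variables, we have a bounded polynomial $q(y)=\sum_Sc_S\prod_{i\in S}y_i$ of degree $d$ that satisfies~\eqref{eq:adv} for the oracle $a_i(x)=\one[i<x]$. On this oracle, the monomial of a nonempty set $S$ equals $\one[\max S<x]$. Let $\sigma_t=\sum_{x>t}(-1)^{\parity(x)}$. Then $|\sigma_t|\le1$, since the terms for $2h$ and $2h+1$ cancel. Summing~\eqref{eq:adv} over $x$ removes the constant term of $q$ and gives
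\begin{equation}\label{eq:sum}
\gamma\,2^n\le\sum_{S\ne\emptyset}c_S\,\sigma_{\max S}.
\end{equation}
The \emph{type} of a nonempty set $S$ is $\alpha=(\alpha_1,\dots,\alpha_n)$, where $\alpha_j$ counts the elements of $S$ that first differ from $\max S$ in position $j$. Sets of size at most $d$ have at most $\binom{n+d}{d}$ types. It suffices to show that each type contributes at most $34^d$ to~\eqref{eq:sum}.

Fix $\alpha$ and let $J=\{j:\alpha_j>0\}$. Call $i\in\zbits^n$ \emph{high} if $i_j=1$ for all $j\in J$. For any other $i$, let $j(i)$ be the least $j\in J$ with $i_j=0$. Take independent uniform points $\omega$ and $\xi_w$ on the complex unit circle, one $\xi_w$ for each binary word $w$ of length less than $n$. Writing $i_{<j}=i_1\cdots i_{j-1}$, set
\[
z_i=\begin{cases}
\sigma_i\,\omega\prod_{j\in J}\xi_{i_{<j}}^{-\alpha_j}&\text{if $i$ is high,}\\[2pt]
\xi_{i_{<j(i)}}&\text{otherwise.}
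\end{cases}
\]
The expectation of $\omega^{-1}\prod_{i\in S}z_i$ is zero unless all the phases cancel. They cancel precisely when $S$ consists of one high index $t$ together with, for each $j\in J$, exactly $\alpha_j$ non-high indices $i$ with $i_{<j(i)}=t_{<j}$. In that case the expectation is $\sigma_t$.

This condition says exactly that $S$ has type $\alpha$ and maximum $t$. Indeed, when $t$ is high and $j\in J$, an index $i$ is non-high with $i_{<j(i)}=t_{<j}$ if and only if it first differs from $t$ in position $j$, and every such $i$ is smaller than $t$. Moreover, the maximum of a set of type $\alpha$ is always high, since for each $j\in J$ some smaller element first differs from it in position $j$. Therefore
\[
\sum_{S\text{ of type }\alpha}c_S\,\sigma_{\max S}=\E\big[\omega^{-1}q(z)\big].
\]
Every $|z_i|\le1$. Splitting each argument of $Q((1,z),\dots,(1,z))$ into its real and imaginary parts, Claim~\ref{clm:polar} gives $|q(z)|\le2^d\cdot17^d$, as required.

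For the last statement, put $\beta=d/n$. Since $\binom{n+d}{d}\le(e(1+1/\beta))^{d}$, we get $\delta\le\beta\log(34e(1+1/\beta))$. The right side tends to $0$ with $\beta$, so $\beta$ is at least a positive constant depending only on $\delta$. Binary search gives the matching upper bound $d\le n$.
\end{proof}

\end{document}
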